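\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\cc}{\mathbb{C}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Quasipositive minimal braids and negative stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayden proved that every quasipositive link has a quasipositive minimal braid, and Orevkov asked whether all of its minimal braids are quasipositive. We show that quasipositivity survives one negative stabilization followed by a negative destabilization. More generally, it survives $k$ simultaneous negative stabilizations followed by any $k$ negative destabilizations. In particular, it is invariant under negative flypes, which can change the transverse type. We also prove Orevkov's conjecture on connected sums of braids, which he had shown would follow from a positive answer to his question. The question itself remains open.
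\end{abstract}

\maketitle

\section{Introduction}

A \emph{band} in the braid group $B_n$ is a conjugate of $\sigma_1$. A braid is \emph{quasipositive} if it is a product of bands, and a link is quasipositive if it is the closure of such a braid. By work of Rudolph \cite{Ru1} and Boileau--Orevkov \cite{BO}, these are the links cut out of $S^3\subset\cc^2$ by complex curves. Call a braid \emph{minimal} if it realizes the braid index of its closure. The following question appears in \cite{Or1}.

\begin{question}[Orevkov]\label{ques}
Is every minimal braid of a quasipositive link quasipositive?
\end{question}

Etnyre and Van Horn-Morris \cite{EV} answered \emph{yes} for fibered strongly quasipositive links. Hayden \cite{Ha} used the work of LaFountain and Menasco \cite{LM} to find at least one quasipositive minimal braid for every quasipositive link. Kegel and Ren \cite{KR} have since combined this with a bound on word length to decide quasipositivity of links. Both \cite{EV} and \cite{Ha} carry quasipositivity along transverse isotopies, so they do not reach minimal braids in other transverse classes. Similarly, Iida and Suzuki's recent characterization of strongly quasipositive links \cite{IS} does not keep track of the transverse class. The purpose of this note is to carry quasipositivity from one transverse class to another.

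Regard $B_n$ as a subgroup of $B_{n+1}$ by adding a trivial strand. A \emph{negative stabilization} of $\beta\in B_n$ is a conjugate of $\beta'\sigma_n^{-1}$, where $\beta'$ is conjugate to $\beta$ in $B_n$. A \emph{forest of order $k$} is a conjugate of a product of $k$ distinct standard generators. We call a $k$-fold negative stabilization of $\beta$ \emph{simultaneous} if it is conjugate to $\beta N^{-1}\in B_{n+k}$ for a forest $N$ of order $k$. This is automatic when $k\le1$. Other examples are $\beta\sigma_n^{-1}\cdots\sigma_{n+k-1}^{-1}$ and stabilizations along disjoint arcs in one page.

\begin{theorem}\label{thm:main}
Let $\beta$ be any minimal braid of a quasipositive link $\mathcal L$.
\begin{enumerate}
\item There are a quasipositive minimal braid $\beta_0$ of $\mathcal L$, an integer $k\ge0$, and a braid $\gamma$ that is a $k$-fold negative stabilization of both $\beta_0$ and $\beta$.
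\item If these can be chosen so that $\gamma$ is a simultaneous stabilization of $\beta_0$, for instance with $k\le1$, then $\beta$ is quasipositive.
\end{enumerate}
\end{theorem}

Part (1) contains Hayden's theorem and follows readily from a result of Dynnikov and Prasolov \cite{DP}. The new content is part (2), which places no condition on the stabilizations of $\beta$. We have not been able to remove the word ``simultaneous,'' and so we do not settle Question~\ref{ques}; see Remark~\ref{rem:gap}. Part (2) comes from a counterpart, for negative stabilization, of Orevkov's theorem \cite{Or1} that $\beta$ is quasipositive whenever $\beta\sigma_n$ is.

\begin{theorem}\label{thm:cancel}
Let $\gamma$ be a $k$-fold negative stabilization of a braid $\beta$. If $\gamma N$ is quasipositive for some forest $N$ of order $k$, then $\beta$ is quasipositive. In particular, $\beta\in B_n$ is quasipositive if and only if $\beta\sigma_n^{-1}\tau$ is quasipositive for some band $\tau\in B_{n+1}$.
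\end{theorem}

For $A,B\in B_n$ and $m\in\mathbb Z$, the \emph{flype} of sign $\pm$ is the move
\[
A\sigma_n^{m}B\sigma_n^{\pm1}\longleftrightarrow A\sigma_n^{\pm1}B\sigma_n^{m}.
\]
Negative flypes produce Birman and Menasco's transversely non-simple knots \cite{BM} and many later examples \cite{LNS}. They were used in \cite{HIK} to search for quasipositive words.

\begin{corollary}\label{cor:flype}
Quasipositivity of braids is invariant under flypes. Hence the answer to Question~\ref{ques} is yes for every link whose minimal braids are all connected by flypes and transverse isotopies.
\end{corollary}

Finally, Orevkov \cite{Or2} proved that the summands of a quasipositive link are quasipositive. He conjectured the same for braids, and observed that this would follow from a positive answer to Question~\ref{ques}. A refinement of his argument proves the conjecture unconditionally.

\begin{theorem}\label{thm:sum}
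Let $\beta_1\in B_m$ and $\beta_2\in B_n$, and let $\operatorname{sh}(\sigma_i)=\sigma_{i+m-1}$. Then $\beta_1\operatorname{sh}(\beta_2)\in B_{m+n-1}$ is quasipositive if and only if $\beta_1$ and $\beta_2$ are.
\end{theorem}

Section~\ref{sec:background} collects the tools we need. Section~\ref{sec:defects} cancels a singular point of a symplectic surface against an exceptional sphere, and Section~\ref{sec:minimal} deduces the results above.

\section{Background}\label{sec:background}

We view closed braids as transverse links in the standard contact sphere $(S^3,\xi)$. A braid of writhe $w$ on $n$ strands has self-linking number $w-n$. This number is maximal within the link type if the braid is quasipositive \cite{Ru2} or minimal \cite{DP,LM}.

\begin{theorem}[\cite{Or1}, with \cite{OS}]\label{thm:orevkov}
If two closed braids are transversely isotopic, then one is quasipositive if and only if the other is.
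\end{theorem}

\begin{theorem}[\cite{DP}]\label{thm:dp}
If two braids have isotopic closures, then some third braid is related to the first by conjugations and positive (de)stabilizations, and to the second by conjugations and negative (de)stabilizations.
\end{theorem}

The statement in \cite{DP} also allows exchange moves. Each of these can be realized by a stabilization and a destabilization of either sign.

A \emph{filling} will mean a compact symplectic $4$-manifold $(W,\omega)$ with oriented boundary $S^3$ and $\omega|_\xi>0$. A fillable contact structure is tight, and tight structures on $S^3$ and on the ball (rel boundary) are unique \cite{El1,El2}. An oriented surface in $W$ is \emph{neat} if it meets $\partial W$ transversely in a positively transverse link. The next lemma is a relative form of an argument of Eliashberg \cite{El4}.

\begin{lemma}\label{lem:collar}
Let $\Sigma$ be a neat surface in a filling, symplectic near the boundary, and let $\alpha$ be a positive contact form for $\xi$. One can attach a collar and extend $\Sigma$ symplectically so that, near the new boundary, $\omega=d(e^s\alpha)$ and $\Sigma$ is the cylinder over the original link $\partial\Sigma$.
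\end{lemma}

\begin{proof}
Write $\omega|_{S^3}=d\eta$, so that $\omega=d(\eta+t\alpha)$ on a collar $t\le0$. Extend $\omega$ to $t\geq0$ as $d(g(t)\eta+t\alpha)$, where $g$ decreases from $1$ to $0$. If $|g'|$ is small, then $(\alpha+g'\eta)\wedge d\eta$ and $(\alpha+g'\eta)\wedge d\alpha$ are positive, and $\alpha+g'\eta$ is positive along $\partial\Sigma$. So the extension and the cylinder over $\partial\Sigma$ are symplectic. Round the corner of $\Sigma$ at $t=0$ and put $t=e^s$.
\end{proof}

By the lemma and \cite{Gr,Mc}, a filling with no exceptional spheres can be enlarged to a star-shaped domain in $\cc^2$. The theorem of Boileau and Orevkov therefore takes the following form; see also \cite[\S2]{EG}.

\begin{theorem}[\cite{BO}]\label{thm:bo}
Let $W$ be a filling that is exact or has $b_2(W)=0$. The boundary of a neat embedded symplectic surface in $W$ is transversely isotopic to a quasipositive closed braid.
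\end{theorem}

Lastly, we need the persistence of exceptional spheres, that is, of embedded symplectic spheres of square $-1$. A tame almost complex structure preserving $\xi$ makes $\partial W$ strictly pseudoconvex, so the usual proof for closed manifolds applies.

\begin{theorem}[\cite{Mc}; see also \cite{We}]\label{thm:mcduff}
Let $J_0$ be a tame almost complex structure on a filling $W$, preserving $\xi$ along $\partial W$. Let $O\subset\operatorname{int}W$ be an open set whose complement contains no nonconstant $J_0$-holomorphic sphere. For a generic tame $J$ equal to $J_0$ outside $O$, the class of every exceptional sphere contains an embedded $J$-holomorphic sphere.
\end{theorem}

\section{Cancelling defects}\label{sec:defects}

For $(z,w)\in\cc^2$, put $x=|z|^2/2$, $y=|w|^2/2$, $\theta=\arg z$ and $\varphi=\arg w$. The standard symplectic form is $dx\wedge d\theta+dy\wedge d\varphi$. Given a path $c$ in the $(x,y)$-plane and an integer $p\ge1$, let
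\[
\Sigma_p(c)=\{(x,y)\in c,\ \ \theta+p\varphi=0\}.
\]
This surface is swept out by the circles $(\theta,\varphi)=(ps,-s)$, so it is symplectic when $px-y$ has positive derivative along $c$.

Suppose that $c$ is a ray from the origin with slope in $(0,1)$. If $p=1$, then $\Sigma_p(c)$ is a symplectic plane meeting $\{z=0\}$ transversely and positively. If $p\ge2$, it is a cone, and we call its vertex a \emph{defect of order $p-1$}. The braid monodromy around $z=0$ is then a rotation of $p$ points through $-2\pi/p$, which is conjugate to $(\sigma_1\cdots\sigma_{p-1})^{-1}$.

\begin{definition}
A \emph{configuration of order $k$} consists of a filling $W$, a neat embedded symplectic disk $F$, and a neat surface $S$, subject to the following conditions.
\begin{enumerate}
\item $S$ is embedded and symplectic away from finitely many points. Each of these has a Darboux chart in which $S$ has a defect and $F=\{z=0\}$. The orders of the defects add up to $k$.
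\item All other intersections of $S$ and $F$ are interior, transverse and positive.
\item Every component of $S$ has nonempty boundary.
\item $H_2(W)$ has a basis of disjoint exceptional spheres $E_1,\dots,E_k$ with $E_i\cdot S=-1$ and $E_i\cdot F=1$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:step}
Given a configuration of order $k\ge1$, there is a configuration of order $k-1$ with the same transverse link $\partial S$.
\end{proposition}

The sphere $E_1$ meets $S$ negatively, so a holomorphic representative must pass through a defect. It meets $F$ only once, so it passes through only one defect and misses the rest of $S$. We then blow it down. The deformation of $\omega$ used below is the familiar one of Thurston, and the toric description of the blow-down can be found in \cite{Sy}.

\begin{proof}
Write $D_r=\{|z|\le r\}$.

\smallskip
\emph{Step 1: A product neighborhood of $F$.}
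After a small isotopy of $S$, its smooth intersections with $F$ are $\omega$-orthogonal \cite[Lemma~2.3]{Go}. Trivialize the normal bundle of $F$ compatibly with the charts at the defects. Choose a contact form $\alpha$ that has the standard form $d\psi+\frac12\varrho^2d\theta$ near each component of $\partial S\cup\partial F$, using this framing along $\partial F$. Then apply Lemma~\ref{lem:collar}.

On the collar, take an $s$-invariant compatible $J$ that sends $\partial_s$ to the Reeb field, preserves $\xi$, and is standard in $\varrho e^{i\theta}$ near the links. Both $S$ and $F$ are holomorphic there. Near $\partial F$, the functions $z=\varrho e^{i\theta}$ and $s-|z|^2/4+i\psi$ are holomorphic coordinates.

Give $F$ a complex structure that agrees with $J$ near $\partial F$ and with $w$ near each defect. For small $r_0$, a tubular neighborhood $U$ of $F$ then has an embedding into $D_{r_0}\times F$, with first component $\pi$, such that:
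\begin{itemize}
\item the fibers of $\pi$ are disks with boundary on $\partial W$, and $\pi^{-1}(0)=F$;
\item the product complex structure is tamed by $\omega$ and equals $J$ on the collar;
\item near each defect, the embedding is the given chart $(z,w)$;
\item the other sheets of $S\cap U$ are of the form $D_{r_0}\times\{\mathrm{pt}\}$.
\end{itemize}
Fix $\rho>0$ so that the disks $\{|w|\le2\rho\}\subset F$ about the defects lie in the charts, are disjoint, and miss the other sheets. Shrink $r_0$ so that $r_0\le\rho$.

\smallskip
\emph{Step 2: Holomorphic spheres.}
Let $M=4^{k+1}$. By the Schwarz--Pick lemma, we can fix $r<r_0/4M$ so small that the following holds for every holomorphic map $f\colon D_{r_0/2}\to\operatorname{int}F$:
\begin{equation}\label{eq:schwarz}
\begin{gathered}
\text{if $f(D_r)$ meets one of the disks $\{|w|\le\rho\}$, then $f(D_{2Mr})$ lies}\\
\text{in that chart, and $|f-f(0)|\le\rho/4$ on $D_{2Mr}$.}
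\end{gathered}
\end{equation}

We modify $S$ at each defect, keeping it of the form $\Sigma_p(c)$. Over $r\le|z|\le r_0/2$, replace it by the holomorphic curve
\[
zw^p=r\rho^p.
\]
Over $r_0/2\le|z|\le r_0$, join this curve to the original cone. The path $c$ can be taken to have slope less than $2$ there, so this piece is symplectic. Over $D_r$, use any disk in $D_r\times\{|w|\le\rho\}$ with the correct boundary. These changes preserve the homology class of $S$. Let $S^\circ$ be the complement of the inner disks. It is a smooth symplectic surface, and each of its components reaches $\partial W$.

Choose a tame $J$ that is as above on the collar, is the product structure on $\pi^{-1}(D_{r_0/2})$, and makes $S^\circ$ holomorphic. Let $O$ be the complement of the union of these three closed sets. A holomorphic sphere cannot enter the collar, and it meets $S^\circ$ in finitely many points. If it missed $O$, it would therefore lie in $D_{r_0/2}\times F$ and be constant. By Theorem~\ref{thm:mcduff}, after perturbing $J$ on $O$ we may take all the $E_i$ to be $J$-holomorphic. They are disjoint by positivity of intersections.

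Put $E=E_1$. It has intersection number $1$ with each fiber of $\pi$. Hence, over $D_{r_0/2}$, it is the graph of a holomorphic map $f$.

\smallskip
\emph{Step 3: The position of $E$.}
Since $E\cdot S<0$, the sphere $E$ meets an inner disk. So \eqref{eq:schwarz} applies in the chart of some defect, which we call \emph{active}. Let $p-1$ be its order.

Choose $R\in(Mr,2Mr)$ so that $h(z)=zf(z)^p-r\rho^p$ has no zero on $\partial D_R$. The contribution to $E\cdot S$ from $\pi^{-1}(D_R)$ is the winding number of $f^p-r\rho^p/z$ on $\partial D_R$. This equals
\[
\#\{\text{zeros of $h$ in $D_R$}\}-1,
\]
with zeros counted by multiplicity. All remaining intersections lie on $S^\circ$ and are positive. As $E\cdot S=-1$, the function $h$ has no zeros in $D_R$, and $E\cap S^\circ=\emptyset$.

Suppose that $|f(0)|\ge\rho/2$. Then $|f|\ge\rho/4$ on $D_R$, and so $|zf^p|>r\rho^p$ on $\partial D_R$. Rouch\'e's theorem would give $h$ a zero. Therefore $|f(0)|<\rho/2$, and
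\[
|f|<3\rho/4\quad\text{on }D_r.
\]

\smallskip
\emph{Step 4: Enlarging the base.}
Let $\nu$ be a nonnegative, rotationally symmetric $2$-form supported in the interior of $D_r$. The form $\omega+\pi^*\nu$ tames $J$. With this form $W$ is still a filling, and $S^\circ$, $F$ and the $E_i$ are still symplectic.

Choose a cutoff function $\chi(z)\in[0,1]$ that is $0$ on $D_{r/2}$ and $1$ outside $D_{3r/4}$. Take $\nu$ so large on $D_{3r/4}$ that the graphs of $(1-t+t\chi)f$ are symplectic for all $t\in[0,1]$. Replace $E$ by the sphere obtained at $t=1$. It still misses $S^\circ$, and over $D_{r/2}$ it is the disk $\{w=0\}$.

From now on, let $2\pi x(z)$ be the new area of $D_{|z|}$. The symplectic form is then again $dx\wedge d\theta+dy\wedge d\varphi$ in each chart. Let $x_1$ and $x_2$ be the values of $x$ at $|z|=r/3$ and $|z|=r$. Let $y_1=\rho^2/2$, and let $2\pi\lambda$ be the area of $E$. Increasing $\nu$ inside $D_{r/4}$ increases $x_1$ without changing the positive number $\lambda-x_1$. We may therefore arrange that
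\begin{equation}\label{eq:area}
x_1<\lambda+y_1<2x_1.
\end{equation}
In particular, $y_1<x_1<x_2$.

The isotopy of $E$ passes through embedded symplectic spheres, so it extends to a Hamiltonian isotopy supported in $\operatorname{int}W$. Apply this to $E_2,\dots,E_k$ only. They are then disjoint from the new $E$.

\smallskip
\emph{Step 5: Blowing down.}
By the symplectic neighborhood theorem, $E$ has a toric neighborhood $V$ with moment image
\[
\{x\ge0,\ \ 0\le y<\delta,\ \ y\ge x-\lambda\},
\]
whose coordinates agree with those of the active chart where $x\le x_1$. Take $\delta$ so small that $V$ misses $S^\circ$, the spheres $E_2,\dots,E_k$, and the sets $D_r\times\{|w|=\rho\}$, and meets $\pi^{-1}(D_{r/3})$ only where $x\le x_1$.

Blow down $E$ by replacing $V$ with the ball whose moment image is $\{x\ge0,\ x-\lambda\le y<\delta\}$. Call the resulting filling $W'$. Standard coordinates on this ball are
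\[
x'=x,\qquad y'=y-x+\lambda,\qquad\theta'=\theta+\varphi,\qquad\varphi'=\varphi.
\]
The disk $F$ extends across the ball as $\{x'=0\}$, giving a symplectic disk $F'$.

It remains to close up $S^\circ$. At each inactive defect, of order $q-1$ say, attach $\Sigma_q(c)$, where $c$ is the segment from $(0,0)$ to $(x_2,y_1)$. Its slope is less than $1$, so this restores the defect.

At the active defect, attach $\Sigma_p(c)$, where $c$ runs straight from the vertex $(0,-\lambda)$ to $(x_1,y_1)$ and then horizontally to $(x_2,y_1)$. The part with $y>0$ lies in the active chart, and the part with $y<\delta$ lies in the ball. By \eqref{eq:area}, the first segment has slope in $(1,2)$. Since $p\ge2$, the surface is symplectic. In the primed coordinates, the first segment is a ray with slope in $(0,1)$, and
\[
\theta+p\varphi=\theta'+(p-1)\varphi'.
\]
So the center of the ball is a defect on $F'$ whose order has dropped by one. If $p=2$, it is a smooth point at which the surface meets $F'$ positively.

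Rounding the corners of the paths gives a surface $S'$ homeomorphic to $S$, with the same boundary. The surfaces $S'$ and $F'$ differ from the images of $S$ and $F$ under the blow-down only inside a disjoint union of contractible sets. Their intersection numbers with $E_2,\dots,E_k$ are therefore unchanged. Thus $(W',F',S')$ is a configuration of order $k-1$.
\end{proof}

\section{Quasipositive minimal braids}\label{sec:minimal}

We first build a configuration from the braid data. The handles we attach are those of Gay \cite{Ga}, described here as symplectic cuts.

\begin{proof}[Proof of Theorem~\ref{thm:cancel}]
Say $\beta\in B_n$, and let $\Gamma\in B_{n+k}$ be $\beta$ together with $k$ trivial strands $u_1,\dots,u_k$. Inserting a band next to the crossing created by a negative stabilization undoes the stabilization and splits off a trivial strand. So, up to conjugation,
\[
\Gamma=\gamma\,\tau_1\cdots\tau_k=PN^{-1}\tau_1\cdots\tau_k,
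\]
where $P=\gamma N$ is quasipositive and the $\tau_i$ are bands.

\smallskip
\emph{The surface.}
The forest $N$ is conjugate to a product of rotations through angles $2\pi/p_j$, of $p_j$ points in disjoint disks, where $\sum(p_j-1)=k$. The factorization therefore describes a branched cover $S_0\subset D\times\cc$ of a disk $D$. It has a positive simple branch point for each band of $P$ and each $\tau_i$, and defects of orders $p_j-1$ over $z=0$. Rescale $w$ by a small factor and intersect with $B^4$. Then $S_0$ is neat and is symplectic away from the defects. Together with $F=\{z=0\}$, it satisfies conditions (1) and (2) of the definition.

Each $\tau_i$ splits off one of the $u_i$. So if we cap off the $u_i$ with abstract disks, the part of $S_0$ between $\gamma$ and $\Gamma$ becomes a union of annuli from $\gamma$ to $\beta$. Hence every component of the capped surface has nonempty boundary.

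\smallskip
\emph{Neighborhoods of the $u_i$.}
The link $\partial S_0\cup\partial F$ is the closure of $\Gamma$ together with its axis $Z$. After a contact isotopy, the $u_i$ are small meridians of $Z$. They lie in disjoint balls that miss the closure of $\beta$. Using contact dilations, we may take each ball to be an arbitrarily large ball in $(\mathbb R^3,dt+\varrho^2d\theta)$, with $Z=\{\varrho=0\}$ and $u_i=\{t=0,\varrho=1\}$.

Away from $Z$, the contact structure is the kernel of $d\theta+\varrho^{-2}dt$, and the $(t,\varrho^{-2})$-half-plane has infinite area. Choose a disk of area $4\pi$ in it about the point $(0,1)$, and change $\theta$ by a function on this disk. We obtain a solid torus $V_i$ with core $u_i$, disjoint from $Z$, on which $\xi$ has the contact form
\[
\alpha=d\theta+v\,d\varphi,\qquad 0\le v\le2.
\]
Here $(\sqrt v,\varphi)$ are polar coordinates on the meridian disk, and $\varphi=\mathrm{const}$ is the Seifert framing. Extend $\alpha$ to $S^3$, apply Lemma~\ref{lem:collar}, and attach a long piece of the symplectization.

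\smallskip
\emph{The handles.}
Over $V_i$, put $x=e^s$ and $y=ve^s$. Then $\omega=dx\wedge d\theta+dy\wedge d\varphi$ on the sector $0\le y\le2x$, and $S_0=\{y=0\}$ there. For large $\lambda$, remove $\{y<x-\lambda\}$ and collapse the circles in the direction $\partial_\theta-\partial_\varphi$ along $y=x-\lambda$. This symplectic cut attaches a $(-1)$-framed $2$-handle along $u_i$. It also closes off the end $u_i$ of $S_0$ with a symplectic disk, which ends at the corner $(\lambda,0)$.

Truncate at $x=R\gg\lambda$. On the altered part of the boundary, use the form
\[
R\,d\theta+(y+\lambda\chi(y))\,d\varphi,
\]
where $\chi$ decreases slowly from $1$ near $y=R-\lambda$ to $0$ near $y=2R$. This is a smooth contact form, and $\omega$ is positive on its kernel. We have thus constructed a filling $W$ containing $F$ and the capped surface $S$. The boundary has been altered only inside balls that miss the closure of $\beta$. By uniqueness of tight contact balls, $\partial S$ is transversely isotopic to the closure of $\beta$.

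The disk $\{t=0,\varrho\le1\}$ lifts to a symplectic disk in the symplectization. Its union with the cap on $u_i$ is an exceptional sphere $E_i$. These spheres are disjoint and form a basis of $H_2(W)$. We have $E_i\cdot F=\operatorname{lk}(u_i,Z)=1$. We also have $E_i\cdot S=-1$, because the handle has framing $-1$ and $u_i$ does not link the other components of $\Gamma$.

So $(W,F,S)$ is a configuration of order $k$. Applying Proposition~\ref{prop:step} $k$ times gives a smooth symplectic surface in a filling with $b_2=0$, bounded by the closure of $\beta$. By Theorems~\ref{thm:bo} and~\ref{thm:orevkov}, $\beta$ is quasipositive.

The last assertion is the case $k=1$. Its converse direction follows by taking $\tau=\sigma_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta_+$ be a quasipositive braid for $\mathcal L$. Theorem~\ref{thm:dp} gives a braid $\beta_0$ related to $\beta_+$ by positive moves and to $\beta$ by negative moves. It is quasipositive by Theorem~\ref{thm:orevkov}. Positive moves preserve $w-n$, and negative moves preserve $w+n$. Since $\beta_+$ and $\beta$ both maximize $w-n$, the braids $\beta_0$ and $\beta$ have the same $w$ and the same $n$. So $\beta_0$ is minimal.

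Next, any two negative stabilizations of an $m$-braid can be written, up to conjugation, as $X\sigma_m^{-1}Y$ and $XY\sigma_m^{-1}$ with $X,Y\in B_m$. The braid
\[
X\sigma_m^{-1}Y\,\sigma_m\sigma_{m+1}^{-1}\sigma_m^{-1}
\]
is a negative stabilization of the first. Conjugating it by $\sigma_{m+1}$ gives $X\sigma_m^{-1}\sigma_{m+1}^{-1}\sigma_mY\sigma_m^{-1}$, which is a negative stabilization of the second. We can therefore rewrite the sequence of moves from $\beta_0$ to $\beta$ so that all stabilizations come first. This proves (1).

Under the hypothesis of (2), there is a forest $N$ of order $k$ such that $\gamma N$ is conjugate to $\beta_0$ with $k$ trivial strands. This braid is quasipositive, so Theorem~\ref{thm:cancel} applies.
\end{proof}

\begin{remark}\label{rem:gap}
The forest hypothesis serves only to put all the defects on one disk $F$. For arbitrary stabilizations, the negative bands lie over different points of the base, and their arcs may cross. Our argument does not then prevent $E$ from passing through two defects and meeting $S$ positively once, in which case Step~5 fails.
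\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:flype}]
Write $\sigma=\sigma_n$ and $\tau=\sigma_{n+1}$, and note that $\tau$ commutes with $A$ and $B$. The braid
\[
\gamma=A\sigma^{m+1}\tau^{-1}\sigma^{-1}B\sigma^{-1}
\]
is a negative stabilization of $A\sigma^mB\sigma^{-1}$. The braid relation gives $\sigma^j\tau^{-1}\sigma^{-1}=\tau^{-1}\sigma^{-1}\tau^j$, and the same identity holds with $\sigma$ and $\tau$ interchanged. Hence $\gamma=\tau^{-1}A\sigma^{-1}B\tau^{m+1}\sigma^{-1}$, which is conjugate to
\[
A\sigma^{-1}B\tau^{m+1}\sigma^{-1}\tau^{-1}=A\sigma^{-1}B\sigma^{-1}\tau^{-1}\sigma^{m+1}.
\]
This is a negative stabilization of $A\sigma^{-1}B\sigma^m$. Theorem~\ref{thm:cancel} with $k=1$ now applies in both directions. The mirror computation shows that a positive flype is a transverse isotopy. The last assertion follows from Theorems~\ref{thm:orevkov} and~\ref{thm:main}(1).
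\end{proof}

We end with connected sums. We follow Orevkov's proof for link types, but keep track of the contact structure.

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
One direction is immediate. For the other, suppose that $\beta_1\operatorname{sh}(\beta_2)$ is quasipositive. Its closure is the transverse connected sum $T=T_1\#T_2$ of the closures of $\beta_1$ and $\beta_2$. By \cite{Ru1}, we may assume that $T=C\cap S^3$ for a complex curve $C$. Choose a ball $Q$ on the first side of the summing sphere, disjoint from that sphere, that contains all of $T_1$ except a short standard arc.

Using the filling theorem of Bedford and Klingenberg, Orevkov \cite[\S2]{Or2} shows the following. After a small perturbation, the summing sphere bounds a smooth Levi-flat $3$-ball $H\subset B^4$ that is transverse to $S^3$ and meets $C$ transversely in an unknotted arc.

Let $\Omega$ be the component of $\operatorname{int}B^4\setminus H$ adjacent to $Q$, and let $d$ be the distance to $\partial\Omega$. The domain $\Omega$ is pseudoconvex, so $-\log d$ is plurisubharmonic. Fix $r<1$ close to $1$, and then take $a$ large. Let $\Omega'\subset\Omega$ be the set on which a regularized maximum of
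\[
|\zeta|^2-r^2\qquad\text{and}\qquad-\log d(\zeta)+|\zeta|^2-a
\]
is nonpositive. The second function matters only very near $H$, where it is smooth. Its zero set converges smoothly to $H$ on $\{|\zeta|\le r\}$ as $a\to\infty$.

Thus $\Omega'$ is a strictly pseudoconvex domain. Its boundary is a $3$-sphere made of a piece of $\{|\zeta|=r\}$ and a parallel copy of $H$, with the corner rounded. The transverse link $T'=C\cap\partial\Omega'$ is quasipositive by Theorem~\ref{thm:bo}.

The first piece of $\partial\Omega'$ contains a contact copy of $(Q,T\cap Q)$, and in the complementary ball $T'$ is an unknotted arc. So $T'$ is the connected sum of $T_1$ with a transverse unknot. By the classification of transverse unknots \cite{El3}, $T'$ is obtained from $T_1$ by $j\ge0$ transverse stabilizations. A quasipositive braid has maximal self-linking number, so $j=0$. Theorem~\ref{thm:orevkov} now shows that $\beta_1$ is quasipositive. The same argument applies to $\beta_2$.
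\end{proof}

\end{document}
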